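\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title[Gravity driven films with surfactant]{Global classical solutions for a gravity driven thin film with insoluble surfactant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Jensen--Grotberg system for a thin film with insoluble surfactant, driven by gravity and Marangoni forces. In \emph{every space dimension}, \emph{every} positive initial film gives rise to a unique global classical solution. The film never ruptures and converges exponentially to the flat state. Bounded data with dry regions give weak solutions which are H\"older continuous in space for positive times and classical after a finite time. With van der Waals forces, we show that a solution can break down only by reaching the thickness at which the system ceases to be parabolic.
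\end{abstract}

\maketitle

\section{Introduction}

A surfactant lowers the surface tension of the liquid on which it lies. If it is distributed unevenly on a thin film, the resulting \emph{Marangoni stress} drags liquid away from the regions of high concentration and thins the film there, while gravity drives liquid back. This competition matters in coating flows and in the delivery of surfactant to the lung. The basic question is whether the film survives it, or develops a singularity such as a dry spot.

\medskip

The standard lubrication model goes back to Gaver \& Grotberg \cite{GG} and Jensen \& Grotberg \cite{JG}. For the surface tension $\sigma(\Gamma)=1-\Gamma$ and negligible capillarity, the film height $h$ and the surfactant concentration $\Gamma$ satisfy
\begin{subequations}\label{eq:JG}
\begin{align}
\partial_t h&=\dv\Big[\frac{h^2}{2}\nabla\Gamma+\frac{\cG}{3}h^3\nabla h-\cA\frac{\nabla h}{h}\Big],\\
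\partial_t\Gamma&=\dv\Big[\Gamma\Big(h\nabla\Gamma+\frac{\cG}{2}h^2\nabla h-\frac{3\cA}{2}\frac{\nabla h}{h^2}\Big)+\cD\nabla\Gamma\Big],
\end{align}
\end{subequations}
with initial data $(h_0,\Gamma_0)$. Here $\cG>0$ measures gravity, $\cD>0$ is the surface diffusivity, and $\cA\ge0$ is the Hamaker constant. The physical substrate has dimension $d=2$, and $d=1$ describes flows which are invariant in one direction.

\medskip

The analysis of such models began with the local results of Renardy \cite{Ren}. For $d=1$ and $\cA=0$, Escher, Hillairet, Lauren\c cot \& Walker constructed global weak solutions of \eqref{eq:JG} for large data and more general $\sigma$ \cite{EHLW1}. These solutions are not known to be bounded, positive or unique. For a related model with soluble surfactant, the same authors obtained local classical solutions, which are global near flat states \cite{EHLW2}. Bruell \& Granero-Belinch\'on \cite{BG} proved global existence and exponential decay for $d=1$ and $\cA\geq0$, under explicit restrictions on the parameters and on the Wiener norm of the data. Their paper is the starting point of this one. For the fourth order model with capillarity we refer to \cite{GW,EHLW3,BG}. To our knowledge, global classical solvability of \eqref{eq:JG} for large data has been open even for $d=1$.

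\medskip

System \eqref{eq:JG} has a full diffusion matrix. Bounded solutions of such systems can become singular \cite{SJ}. In general only partial regularity is known; see Giaquinta \& Struwe \cite{GS} and, for systems with an entropy, Braukhoff, Raithel \& Zamponi \cite{BRZ}. Wiegner \cite{Wie}, K\"ufner \cite{Kuf} and Le \& Nguyen \cite{LN} obtained full regularity for classes of systems in which a suitable function of the unknowns is a subsolution of a scalar equation. The additional difficulty in \eqref{eq:JG} is that one eigenvalue of the diffusion matrix vanishes like $h^3$, while the other stays above $\cD$. Near a possible rupture point, the two unknowns therefore evolve on time scales whose ratio is unbounded.

\subsection{Aim and outline of the present paper}
We solve the large data problem for \eqref{eq:JG} with $\cA=0$ in all dimensions, and derive a continuation criterion for $\cA>0$. The proof has three ingredients.
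\begin{enumerate}
\item One Riemann invariant of the diffusion matrix has convex sublevel sets. This gives a maximum principle and, near every point, a scale at which the solution is almost constant.
\item Small oscillations decay from one scale to the next, uniformly as $h\to0$. This is the main step. The film is treated on the slow time scale and the surfactant on the fast one.
\item An explicit singular entropy, with three exact cancellations, turns the resulting H\"older bound into a lower bound for $h$.
\end{enumerate}
Several ideas are borrowed. Convex invariant regions go back to Chueh, Conley \& Smoller \cite{CCS}. Lauren\c cot \& Matioc \cite{LM} obtained $L^\infty$ bounds for the related thin film Muskat problem by a different method. The use of a subsolution to find a good scale is Wiegner's idea \cite{Wie}. The regularized entropy of Lemma~\ref{L:ent} is a variant of the glued entropy of \cite{BRZ}. The slow time is the intrinsic scaling of DiBenedetto \& Friedman \cite{DF}. The singular entropy is modelled on the entropy expansions of Lax \cite{Lax}; see \cite{CJZ} for recent constructions of entropies from Riemann invariants.

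Section~\ref{S:P} collects notation and known results. The theorems are stated in Section~\ref{S:M} and proved in Sections~\ref{S:1}--\ref{S:3}.

\section{Preliminaries}\label{S:P}

Let $\TT^d$ be a flat torus. Functions on $\TT^d$ are identified with periodic functions on $\RR^d$. We write $P_r=e^{r^2\Delta}$. For a parameter $\eps\in(0,1]$, to be fixed in Subsection~\ref{ss:ent}, we use the probability densities
\[
\chi(x)=c_\eps e^{-\eps|x|},\qquad \chi_r(x)=r^{-d}\chi(x/r),\qquad \psi=\chi_{1/2}.
\]
Integrals against these weights are taken over $\RR^d$. For a probability density $\mu$, let $f_\mu$ and $\Var_\mu f$ be the mean and the variance of $f$. We set
\[
[f]_r^2=r^2\int|\nabla P_rf|^2\chi_r,\qquad \osc_r f=\inf_{a}\int|f-a|\chi_r ,
\]
where the infimum is over constants. The seminorm $[\,\cdot\,]_r$ is a weak measure of the oscillation at scale $r$.

\begin{lem}\label{L:w}
The following hold, with $C_0=C_0(d)$ and $C=C(d,\eps)$.
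\begin{enumerate}
\item[(i)] $\Var_\mu f\le C_0\int|\nabla f|^2\mu+C[f]_1^2$ for $\mu\in\{\chi,\psi\}$, and $[f]_1^2\le C\Var_\chi f$.
\item[(ii)] $[f]_r\le C\osc_{4r}f$. If $r\le\frac14$ and $0<\beta\le1$, then $\osc_rf\le Cr^\beta\big(\|f\|_{C^\beta(B_1)}+\int|f|\psi\big)$.
\item[(iii)] $\int|h^3-(h_\mu)^3|^2\mu\le C_0\Var_\mu(h^3)$ for $h\ge0$ and every probability density $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\mu(x)\le e^{2|x-y|}\mu(y)$, we have $\int|f-P_1f|^2\mu\le C_0\int|\nabla f|^2\mu$. Now apply the Poincar\'e inequality for the exponential weight $\mu$ to $P_1f$. The second bound is Young's convolution inequality.

(ii) The first bound follows from $r|\nabla P_rf(x)|\le Ce^{\eps|x|/(4r)}\osc_{4r}f$. For the second, take $a=f(0)$ and use $\chi_r\le Cr\psi$ outside $B_1$.

(iii) Let $\ell^3=(h^3)_\mu$ and $v^2=\Var_\mu(h^3)$. From $|h^3-\ell^3|\ge\max\{\ell^2|h-\ell|,|h-\ell|^3\}$ we get $|h_\mu-\ell|\le\min\{v/\ell^2,v^{1/3}\}$. Hence $|(h_\mu)^3-\ell^3|\le 7v$.
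\end{proof}

We shall use the following known results. Call a matrix \emph{parabolic} if its eigenvalues have positive real parts, and fix $p_0>\max\{d,2\}$.

\begin{itemize}
\item[(R1)] (Amann \cite{Am}.) Let $M$ be smooth and parabolic on an open set $\mathcal O\subset\RR^2$. For $U_0\in W^{1,p_0}(\TT^d;\mathcal O)$, the system $\partial_tU=\dv(M(U)\nabla U)$ has a unique maximal \emph{classical solution} $U\in C([0,T);W^{1,p_0})\cap C^\infty((0,T)\times\TT^d)$ with values in $\mathcal O$. On compact time intervals it depends continuously on parameters in $M$. If $U$ stays in a compact subset of $\mathcal O$ and is bounded in $W^{1,p_0}$, then $T=\infty$.
\item[(R2)] (Solonnikov \cite{Sol}.) Let $M(t,x)$ be uniformly continuous on $[t_0,t_1]\times\TT^d$, with values in a compact set of parabolic matrices. If $W(t_0)=0$ and $1<p<\infty$, then $\|\partial_tW\|_{L^p}+\|\nabla^2W\|_{L^p}\le C\|\partial_tW-M\Delta W\|_{L^p}$. The constant depends only on $\TT^d$, $p$, the compact set, the modulus of continuity and a bound for $t_1-t_0$.
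\item[(R3)] (De Giorgi--Nash \cite{LSU}, Aronson \cite{Ar}.) Let $\lambda(t,x)$ be measurable and bounded above and below by positive constants. Then weak solutions of $\partial_tv=\dv(\lambda\nabla v)$ obey interior H\"older estimates in terms of their $L^2$ norm, and the fundamental solution obeys two-sided Gaussian bounds.
\item[(R4)] (\cite{DK,DF,DaK}.) A nonnegative distributional solution $v\in L^6$ of $\partial_tv=\Delta v^4$ in a cylinder is H\"older continuous in smaller cylinders with the same top. The exponent depends only on $d$, and the norm is bounded in terms of $\|v\|_{L^6}$.
\item[(R5)] (\cite{DiB,Sa}.) Let $A$ be smooth with $A'(v)$ comparable to $v^3$ on $[0,K]$. Then weak solutions of $\partial_tv=\Delta A(v)$ with $0\le v\le K$ and $\nabla A(v)\in L^2$ have a common interior modulus of continuity. By scaling, such a solution on $(-\infty,0)\times\RR^d$, with $\nabla A(v)\in L^2_{\rm loc}$, is constant.
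\end{itemize}

\section{Reformulation of the problem and main results}\label{S:M}

\subsection{Reformulation}
We work on $\TT^d$. By even reflection this includes no-flux conditions on an interval or a rectangular box. Put
\[
U=(h,\Gamma),\qquad \rho=h^3,\qquad V=(\rho,\Gamma).
\]
With $g(h)=\cG-3\cA h^{-4}$, system \eqref{eq:JG} reads
\begin{equation}\label{eq:S}
\partial_tU=\dv(M(U)\nabla U),\qquad
M=\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}
=\begin{pmatrix}\frac13gh^3&\frac12h^2\\[2pt] \frac12gh^2\Gamma&h\Gamma+\cD\end{pmatrix}.
\end{equation}
The two fluxes are
\begin{equation}\label{eq:J}
J_1=\tfrac19gh\nabla\rho+\tfrac12h^2\nabla\Gamma,\qquad J_2=\tfrac16g\Gamma\nabla\rho+a_{22}\nabla\Gamma .
\end{equation}
Since $\det M=\frac1{12}gh^3(h\Gamma+4\cD)$, the system is parabolic at a state with $\Gamma\ge0$ exactly when
\[
h>h_c:=(3\cA/\cG)^{1/4}.
\]
We apply (R1) on $\mathcal O=\{h>h_c,\ h\Gamma>-\cD\}$. The weak maximum principle for the second equation preserves $\Gamma\ge0$. The means $h_\sharp$ and $\Gamma_\sharp$ over $\TT^d$ are conserved.

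\subsection{Main results}
Throughout, $d\ge1$ and $\cG,\cD>0$ are arbitrary.

\begin{theorem}[Global existence and decay for $\cA=0$]\label{T1}
Let $\cA=0$, and let $h_0,\Gamma_0\in W^{1,p_0}(\TT^d)$ satisfy $h_0>0$ and $\Gamma_0\ge0$. Then \eqref{eq:JG} has a unique global classical solution, and the film does not rupture:
\[
\inf_{[0,\infty)\times\TT^d}h>0 .
\]
Moreover, for all $t>0$ and all $x,y$,
\begin{gather}
\Gamma+\frac\cG4\Big(h^2-\Big(\frac{12\cD}{\cG}\Big)^{2/3}\Big)_+\le\Big\|\Gamma_0+\frac\cG3h_0^2\Big\|_{L^\infty},\label{eq:sup}\\
|V(t,x)-V(t,y)|\le C\big(|x-y|/\sqrt t\,\big)^\alpha,\label{eq:hol}\\
\|h(t)-h_\sharp\|_{L^\infty}+\|\Gamma(t)-\Gamma_\sharp\|_{L^\infty}\le Ce^{-\gamma t}.\label{eq:exp}
\end{gather}
The constants $\alpha,\gamma,C>0$ depend only on $\TT^d$, $\cG$, $\cD$, $h_\sharp$ and a bound for the $L^\infty$ norms of the data.
\end{theorem}

\begin{remark}
For $\cA=0$, the second order result of \cite{BG} requires $d=1$, $\Gamma_\sharp<\frac23h_\sharp$, $\cD>\frac12h_\sharp^2-h_\sharp\Gamma_\sharp$, and a bound on the distance from the flat state. None of these is needed here. For example, let $\cG=\cD=1$, $h_0=1+\mu\sin(1000x)$ and $\Gamma_0=\frac12+\mu\cos(1000x)$. Then \cite{BG} gives a global weak solution for $0<\mu<1/356$, while Theorem~\ref{T1} gives a global classical solution in the whole range $0<\mu\le1/2$ in which $\Gamma_0\geq 0$. Note also that \eqref{eq:sup} keeps $\Gamma$ in the physical range $[0,1]$ whenever $\Gamma_0+\frac13\cG h_0^2\le1$.
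\end{remark}

The estimates \eqref{eq:sup}--\eqref{eq:exp} do not involve $\min h_0$, so they extend to droplets and rough data.

\begin{definition}\label{D}
Let $\cA=0$. A \emph{global weak solution} is a bounded nonnegative pair $U$ with $\nabla V\in L^2((0,\infty)\times\TT^d)$ such that, for $i=1,2$ and all $\phi\in C_c^\infty([0,\infty)\times\TT^d)$,
\[
\int_0^\infty\!\!\int_{\TT^d}(U_i\,\partial_t\phi-J_i\cdot\nabla\phi)+\int_{\TT^d}U_{0,i}\,\phi(0)=0 .
\]
\end{definition}

\begin{theorem}[Bounded data]\label{T2}
Let $\cA=0$, and let $h_0,\Gamma_0\in L^\infty(\TT^d)$ be nonnegative with $h_\sharp>0$. Then there is a global weak solution which is continuous for $t>0$ and satisfies \eqref{eq:sup}--\eqref{eq:exp}. After a finite time it is smooth and $h$ is positive.
\end{theorem}

\begin{theorem}[Van der Waals forces]\label{T3}
Let $\cA>0$, and let $h_0,\Gamma_0\in W^{1,p_0}(\TT^d)$ satisfy $h_0>h_c$ and $\Gamma_0\ge0$. Let $[0,T)$ be the maximal interval of the classical solution. Then either
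\begin{enumerate}
\item[(a)] $T=\infty$ and the solution converges exponentially in $L^\infty$ to $(h_\sharp,\Gamma_\sharp)$, or
\item[(b)] $\inf_{[0,T)\times\TT^d}h=h_c$.
\end{enumerate}
For any fixed data with $h_0>0$ and $\Gamma_0\geq0$ there is $\cA_0>0$ such that (a) holds for all $\cA\le\cA_0$.
\end{theorem}

We make no claim about the capillary model, the case $\cD=0$, or uniqueness in Theorem~\ref{T2}.

\section{Proof of Theorem \ref{T1}: Global existence and decay when $\cA=0$}\label{S:1}

In view of Theorem~\ref{T3}, we treat \eqref{eq:S} for any $g$ satisfying
\begin{equation}\label{eq:H}
g\in C^\infty([0,\infty)),\qquad g>0,\qquad g'\ge0 ,
\end{equation}
on $\mathcal O=\{h>0,\ h\Gamma>-\cD\}$. We prove all assertions of Theorem~\ref{T1} in this generality, except that the explicit bound \eqref{eq:sup} refers to $g\equiv\cG$.

Subsections~\ref{ss:sup} and~\ref{ss:ent} give the basic \emph{a priori} estimates. Subsections~\ref{ss:dec} and~\ref{ss:hol} prove \eqref{eq:hol} without any lower bound on $h$. Rupture is excluded in Subsection~\ref{ss:pos}, and the proof is completed in the last two subsections.

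\subsection{\emph{A priori} estimates in $L^\infty$}\label{ss:sup}
For $h,\Gamma\ge0$, the matrix $M$ has real eigenvalues $0\le\lambda_-\le\lambda_+$, and $\lambda_+\ge\cD$. They coincide only at $(h_*,0)$, where $h_*$ is defined by $a_{11}(h_*)=\cD$. An eigenvector for $\lambda_-$ is $(1,k)$, with
\[
k=\frac{\lambda_--a_{11}}{a_{12}}=-\frac{a_{21}}{a_{22}-\lambda_-}.
\]
We use the first formula for $h>0$ and the second near $h=0$. The function $k$ is continuous, and smooth away from $(h_*,0)$. It satisfies $-\frac23gh\le k\le0$, and $k,\partial_\Gamma k=O(h^2)$ as $h\to0$. It vanishes exactly on $\{h=0\}$ and on the segment $\Sigma=[0,h_*]\times\{0\}$.

We apply $\partial_h+k\partial_\Gamma$ to the identity $a_{12}k^2+(a_{11}-a_{22})k-a_{21}=0$. Writing $k'=(\partial_h+k\partial_\Gamma)k$, we obtain
\begin{equation}\label{eq:curv}
-(\lambda_+-\lambda_-)k'=\Gamma(k+gh)-\tfrac12gh^2k+g'\big(\tfrac12h^2\Gamma-\tfrac13h^3k\big)
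\ge gh\big(\tfrac13\Gamma+\tfrac12h|k|\big).
\end{equation}
For $s>0$, let $\gamma_s$ solve $\gamma_s'=k(h,\gamma_s)$ with $\gamma_s(0)=s$. By \eqref{eq:curv}, $\gamma_s$ is decreasing and strictly concave. It therefore reaches $\Gamma=0$ with nonzero slope, hence outside $\Sigma$. Solving the equation backwards shows that the graphs of the $\gamma_s$ foliate $[0,\infty)^2\setminus\Sigma$. Define
\[
w(h,\gamma_s(h))=s,\qquad w=0\ \text{ on }\Sigma .
\]
Then $w$ is continuous and has compact sublevel sets. Away from $\Sigma$ it is smooth, with $w_\Gamma>0$ and $w_h=-kw_\Gamma$. In particular, $Dw$ is a left eigenvector of $M$ for $\lambda_+$. Also
\begin{equation}\label{eq:wb}
\Gamma\le w\le\Gamma+\tfrac23\int_0^hsg(s)\,ds .
\end{equation}

\begin{lem}\label{L:sub}
For $0<l<L$ there are $m\ge3$ and $c>0$ with the following property. If $U$ is a smooth solution with $h>0$, $\Gamma\geq0$ and $w(U)\le L$, then $v=(w(U)-l)_+^m$ satisfies
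\[
\partial_tv-\dv(\lambda_+\nabla v)\le-c\,(w(U)-l)_+^{m-1}|\nabla V|^2 .
\]
\end{lem}

\begin{proof}
On the compact set $\{l\le w\le L\}$ we have $\lambda_-\ge ch^3$ and, by \eqref{eq:curv}, $ch\le-k'\le Ch$. Since $Dw\,M=\lambda_+Dw$,
\[
\partial_tw-\dv(\lambda_+\nabla w)=-\sum_jD^2w(\partial_jU,M\partial_jU).
\]
Let $e_1=(1,k)$ and $e_2=(0,1)$. Then $\partial_jU=\xi_1e_1+\xi_2e_2$, with $\xi_1=\partial_jh$ and $\xi_2=\partial_jw/w_\Gamma$. Moreover $Me_1=\lambda_-e_1$ and $Me_2=a_{12}e_1+\lambda_+e_2$. Differentiating $w_h+kw_\Gamma=0$ gives
\[
D^2w(e_1,e_1)=-k'w_\Gamma,\qquad D^2w(e_1,e_2)=-w_\Gamma\partial_\Gamma k=O(h^2).
\]
Therefore
\[
D^2w(\partial_jU,M\partial_jU)\ge ch^4\xi_1^2-Ch^2|\xi_1\xi_2|-C\xi_2^2,
\]
and so $\partial_tw-\dv(\lambda_+\nabla w)\le-c|\nabla\rho|^2+C|\nabla w|^2$. The function $\phi(w)=(w-l)_+^m$ satisfies $\phi''\ge(m-1)\phi'/L$. For large $m$, the term $-\lambda_+\phi''|\nabla w|^2$ thus dominates $(C+1)\phi'|\nabla w|^2$. Finally, $|\nabla\Gamma|\le C(|\nabla w|+|\nabla\rho|)$.
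\end{proof}

Applying the maximum principle to $v$ on compact time intervals, we find that
\begin{equation}\label{eq:max}
t\mapsto\max_x w(U(t,x))\quad\text{is nonincreasing.}
\end{equation}
The characteristic polynomial of $M$ takes the value $\frac14gh^3(\cD-\frac1{12}gh^3)$ at $\frac1{12}gh^3$. So if $gh^3\ge12\cD$, then $\lambda_-\le\frac1{12}gh^3$, that is, $k\le-\frac12gh$. For $g\equiv\cG$, this together with \eqref{eq:wb} and \eqref{eq:max} gives \eqref{eq:sup}.

\medskip

From now on we fix $L>0$. We call a solution of \eqref{eq:S} \emph{admissible} if it is smooth, periodic in $x$ with arbitrary periods, and satisfies $h>0$, $\Gamma\ge0$ and $w(U)\le L$. This class is invariant under translations and under $U\mapsto U(r^2t,rx)$. Let $K$ be a bound for $h$ and $\Gamma$ on $\{w\le L\}$. On this set, $|k|\le Ch^2$ and $\lambda_-\simeq h^3$. Here $\simeq$ means comparable up to constants. Unless stated otherwise, constants depend only on $d,g,\cD,L$.

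\subsection{Entropy estimates}\label{ss:ent}
Let $\delta=\cD/K$, and choose $F$ and $\Phi$ with
\[
F''(h)=g(|h|)\frac{|h|}{|h|+\delta},\qquad \Phi''(\Gamma)=\frac1{\Gamma+\delta}.
\]
Write $F(h|\bar h)=F(h)-F(\bar h)-F'(\bar h)(h-\bar h)$, and similarly for $\Phi$. For $\bar U=(\bar h,\bar\Gamma)$ put $\bar V=(\bar h^3,\bar\Gamma)$ and
\[
\eta(U|\bar U)=F(h|\bar h)+\Phi(\Gamma|\bar\Gamma).
\]
On $[0,K]^2$ we have $\Phi(\Gamma|\bar\Gamma)\simeq(\Gamma-\bar\Gamma)^2$ and
\begin{equation}\label{eq:F}
F(h|\bar h)\simeq(h+\bar h)(h-\bar h)^2\simeq(h^{3/2}-\bar h^{3/2})^2\simeq\frac{(\rho-\bar h^3)^2}{\rho+\bar h^3}.
\end{equation}
In particular,
\begin{equation}\label{eq:eta}
c|V-\bar V|^2\le\eta\le C|V-\bar V|,\qquad \bar h^3\eta\le C|V-\bar V|^2 .
\end{equation}

\begin{lem}\label{L:ent}
Let $U$ be admissible and $\mu\in\{\chi,\psi\}$. Let each of $\bar h$ and $\bar\Gamma$ be either a constant in $[0,K]$ or the $\mu$-mean of the corresponding unknown. Then, with constants independent of $\eps$,
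\begin{equation}\label{eq:ent}
\frac d{dt}\int\eta(U|\bar U)\mu+c\int|\nabla V|^2\mu\le C\eps^2\int|V-\bar V|^2\mu .
\end{equation}
For the uniform measure on a period cell, the same inequality holds with right-hand side zero.
\end{lem}

\begin{proof}
Set
\[
m_1=\frac h{h+\delta},\qquad m_2=\frac\Gamma{\Gamma+\delta},\qquad m_3=\frac{\cD}{(h+\delta)(\Gamma+\delta)},
\]
and $\mathbf x=gh^{3/2}\nabla h$, $\mathbf y=h^{1/2}\nabla\Gamma$. Then
\[
F''\nabla h\cdot J_1+\Phi''\nabla\Gamma\cdot J_2=\frac{m_1}3|\mathbf x|^2+\frac{m_1+m_2}2\,\mathbf x\cdot\mathbf y+\Big(m_2+\frac{m_3}{m_1}\Big)|\mathbf y|^2 .
\]
By the choice of $\delta$, $|m_1-m_2|\le\min\{1,m_3\}$. Hence $(m_1+m_2)^2\le4(m_1m_2+m_3)$, and the cross term is at most $\sqrt3/2$ times the sum of the other two. The expression is therefore at least $c|\nabla V|^2$.

The terms containing $\nabla\mu$ are bounded by $C\eps|V-\bar V||\nabla V|\mu$, because $|J_1|\le Ch|\nabla V|$, $|J_2|\le C|\nabla V|$ and $h|F'(h)-F'(\bar h)|\le C|\rho-\bar h^3|$. The time derivative of a mean contributes nothing, since $\partial_{\bar h}F(h|\bar h)=-F''(\bar h)(h-\bar h)$ has mean zero, and likewise for $\Phi$.
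\end{proof}

We now fix $\eps$ so small that the gradient terms arising from Lemma~\ref{L:w}(i),(iii) on the right of \eqref{eq:ent} are absorbed on the left. From here on, unless stated otherwise, $\bar U(t)$ is the $\chi$-mean of $U(t)$, and
\[
\cH=\int\eta(U|\bar U)\chi,\qquad \cE=\int|\nabla V|^2\chi .
\]
We then have
\begin{equation}\label{eq:HE}
\cH'+c\,\cE\le C[V]_1^2,\qquad \int|V-\bar V|^2\chi\le C(\cE+[V]_1^2).
\end{equation}

\subsection{Decay of small oscillations}\label{ss:dec}

\begin{prop}\label{P:dec}
There are $\theta\in(0,\frac1{16}]$ and $\omega_0>0$ with the following property. If $0<\omega\le\omega_0$ and $U$ is admissible with $[V(t)]_1\le\omega$ for all $t\in[-3/\omega,0]$, then $[V(0)]_\theta\le\omega/2$.
\end{prop}

\begin{proof}
Take any sequence of admissible solutions satisfying the hypothesis with $\omega=\omega_n\to0$. We show that, along a subsequence,
\begin{equation}\label{eq:goal}
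\limsup_{n\to\infty}\ \omega^{-1}[V(0)]_\theta\le C\theta^\beta\qquad\text{for all }\theta\in(0,\tfrac1{16}],
\end{equation}
where $C$ and $\beta>0$ do not depend on the sequence. Choosing $\theta$ with $C\theta^\beta<\frac12$ then proves the proposition by contradiction. We usually omit the index $n$, and we pass to subsequences without comment.

\medskip\noindent\emph{Step 1: Energy bounds.}
By \eqref{eq:eta} and \eqref{eq:HE},
\[
\cH^2+\bar h^3\cH\le C(\cE+\omega^2).
\]
Thus $\cH'+c\cH^2\le C\omega^2$. It follows that $\cH\le C\omega$ on $[-2/\omega,0]$, and then that $\int_{-2/\omega}^0\cE\le C\omega$.

Let $\Lambda(t)=\omega+\bar h(t)^3$. On $[-2/\omega,0]$, \eqref{eq:F} and the equation for $h$ give
\begin{equation}\label{eq:mean}
\int\rho\chi\le C\Lambda(t),\qquad |\bar h'|\le C\Lambda(t)^{1/3}\cE^{1/2}.
\end{equation}
Hence $|(\log\Lambda)'|\le C\cE^{1/2}$, and the integral of the right-hand side over $[-2/\omega,0]$ is bounded. So $\Lambda(t)\simeq\Lambda(0)$ on this interval. We write
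\[
\kappa=\bar h(0),\qquad \Lambda=\Lambda(0)=\omega+\kappa^3 .
\]
Now $\cH'+c\Lambda\cH\le C\omega^2$ on $[-2/\omega,0]$. Since $\omega e^{-c\Lambda/\omega}\le C\omega^2/\Lambda$, we conclude that
\begin{equation}\label{eq:en}
\sup_{[-1/\omega,0]}\cH\le C\frac{\omega^2}\Lambda,\qquad \int_I\cE\le C\omega^2\Big(\frac1\Lambda+|I|\Big)\quad\text{for intervals }I\subset[-1/\omega,0].
\end{equation}
By \eqref{eq:F}, \eqref{eq:mean} and the Cauchy--Schwarz inequality, also
\begin{equation}\label{eq:L1}
\int|\rho-\bar h^3|\chi\le C\omega,\qquad\int|\Gamma-\bar\Gamma|\chi\le C\frac\omega{\sqrt\Lambda}\qquad\text{on }[-1/\omega,0].
\end{equation}

\medskip\noindent\emph{Step 2: The case $\Lambda\to\Lambda_\infty>0$.}
We may assume that $\bar U(0)\to U_\infty=(\kappa_\infty,\Gamma_\infty)$. By \eqref{eq:en}, on bounded time intervals the functions $(U-\bar U(0))/\omega$ and $(V-\bar V(0))/\omega$ are bounded in $L^\infty_tL^2(\chi)$, and $\nabla V/\omega$ is bounded in $L^2_tL^2(\chi)$. By the equation, the two functions converge weakly in $L^2(\chi)$ at every time $t\le0$. Their limits $(Y,Z)$ and $(X,Z)$ satisfy
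\[
X=3\kappa_\infty^2Y,\qquad \partial_t(Y,Z)=M(U_\infty)\Delta(Y,Z),\qquad [(X,Z)(t)]_1\le1 .
\]
We need an estimate for this system which is uniform in $\Lambda_\infty$. Evaluate $k$ and $\lambda_\pm$ at $U_\infty$, and put $\zeta=Z-kY=Z-kX/(3\kappa_\infty^2)$. Then $[\zeta(t)]_1\le C$ and
\[
\partial_t\zeta=\lambda_+\Delta\zeta,\qquad \partial_tX=\lambda_-\Delta X+\tfrac32\kappa_\infty^4\Delta\zeta .
\]
From $\zeta(t)=P_1P_1\zeta(t-2/\lambda_+)$ we get $|\nabla^j\zeta|\le C\chi^{-1/2}$ for $j=1,2,3$. Duhamel's formula on $[-2/\lambda_-,0]$, together with $\kappa_\infty^4/\lambda_-\le C$, then gives $|\nabla X(0)|\le C\chi^{-1/2}$. Hence $[(X,Z)(0)]_\theta\le C\theta$. By dominated convergence, $\omega^{-1}[V(0)]_\theta\to[(X,Z)(0)]_\theta$. This proves \eqref{eq:goal} in the present case.

\medskip
In the remaining steps we assume that $\Lambda\to0$.

\medskip\noindent\emph{Step 3: The film on the slow time scale.}
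Let $s=\Lambda t\in[-1,0]$, $\nu=\omega/\Lambda$ and $\hat\kappa=(1-\nu)^{1/3}$. We may assume that $\nu$ converges in $[0,1]$. Define
\[
X_n=\frac{\rho-\kappa^3}\omega,\qquad Y_n=\frac{\Lambda^{2/3}(h-\kappa)}\omega,\qquad Z_n=\frac{\Gamma-\bar\Gamma(t)}\omega,\qquad \hat h_n=\frac h{\Lambda^{1/3}}=\hat\kappa+\nu Y_n .
\]
Then
\begin{gather}
X_n=3\hat\kappa^2Y_n+3\hat\kappa\nu Y_n^2+\nu^2Y_n^3,\label{eq:XY}\\
\partial_sY_n=\dv\Big(\hat h_n\Big(\frac{g(h)}9\nabla X_n+\frac h2\nabla Z_n\Big)\Big).\label{eq:Y}
\end{gather}
Define convex functions $F_n$ on $\RR$ by $F_n(Y)=\Lambda\omega^{-2}F(\kappa+\omega\Lambda^{-2/3}Y\,|\,\kappa)$. They converge in $C^1_{\rm loc}$ to a strictly convex function $F_\infty$, with $F_\infty''=g(0)\delta^{-1}|\hat\kappa+\nu Y|$ for the limiting values of $\hat\kappa$ and $\nu$.

We have $F_n(Y_n)\simeq(\hat h_n+\hat\kappa)Y_n^2$ and $|X_n|\simeq(\hat h_n+\hat\kappa)^2|Y_n|$. Moreover, $\frac12\le\hat h_n+\hat\kappa\le3|Y_n|$ wherever $|Y_n|\ge1$. Therefore
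\begin{equation}\label{eq:cmp}
Y_n^2+|X_n|\le C(1+F_n(Y_n)),\qquad F_n(Y_n)\le C(1+X_n^2).
\end{equation}
By \eqref{eq:mean} and \eqref{eq:en}, $|\bar h(t)-\kappa|\le C\omega\Lambda^{-2/3}$ for $s\in[-1,0]$. Combining this with \eqref{eq:F}, \eqref{eq:HE} and \eqref{eq:en} gives
\begin{equation}\label{eq:slow}
\sup_{s}\int F_n(Y_n)\chi+\int_{-1}^0\!\int\big(X_n^2+Z_n^2+|\nabla X_n|^2+|\nabla Z_n|^2\big)\chi\,ds\le C .
\end{equation}

By \eqref{eq:Y}, spatial mollifications of $Y_n$ are equicontinuous in $s$. So $Y_n(s)\rightharpoonup Y(s)$ in $L^2_{\rm loc}$ for every $s$, and the limit is weakly continuous in $s$. The polynomials in \eqref{eq:XY} converge to a strictly increasing one, so their inverses are locally equicontinuous. By \eqref{eq:slow}, the space translates of $Y_n$ are therefore equicontinuous in $L^1_{\rm loc}$ of space-time. Consequently $(X_n,Y_n,\hat h_n)\to(X,Y,\hat h)$ almost everywhere.

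The functions $\hat h_n$ are bounded in $L^6_{\rm loc}$, since $\hat h_n^3=\hat\kappa^3+\nu X_n$. Also $h\to0$ almost everywhere and boundedly. Passing to the limit in \eqref{eq:Y} yields
\[
\partial_sY=\tfrac19g(0)\dv(\hat h\nabla X).
\]
If the limiting value of $\nu$ is zero, then $\hat h=1$, $X=3Y$, and this is the heat equation. Otherwise it is equivalent to $\partial_s\hat h=\frac1{12}g(0)\Delta\hat h^4$. By (R4), in either case $Y$ is continuous on $(-1,0]\times\RR^d$, and $\hat h$ has a H\"older bound on $[-\frac12,0]\times B_2$ which is independent of $\nu$. We claim that
\begin{equation}\label{eq:Xhol}
\|X(0)\|_{C^\beta(B_1)}\le C
\end{equation}
with $C$ and $\beta$ independent of $\nu$. On that cylinder, $\|\hat h^3-\hat\kappa^3\|_{L^2}\le C\nu$. So there is $\nu_0>0$ such that $\frac12\le\hat h\le2$ there if $\nu\le\nu_0$. In this case (R3) applies to $\partial_sY=\frac13g(0)\dv(\hat h^3\nabla Y)$ and gives \eqref{eq:Xhol}. If $\nu>\nu_0$, the claim follows from $X=(\hat h^3-\hat\kappa^3)/\nu$.

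\medskip\noindent\emph{Step 4: No energy is lost at the final time.}
Set
\[
\cH_n(s)=\frac\Lambda{\omega^2}\int\eta\big(U\,|\,(\kappa,\Gamma_\psi)\big)\psi,\qquad \cE_n(s)=\int\big(|\nabla X_n|^2+|\nabla Z_n|^2\big)\psi .
\]
By \eqref{eq:cmp} and \eqref{eq:slow}, $|\rho_\psi-\kappa^3|\le C\omega$. So Lemma~\ref{L:ent} and Lemma~\ref{L:w}(i) give $\frac d{ds}\cH_n+c\,\cE_n\le C$.

The $\Gamma$-part of $\cH_n$ is nonnegative and $O(\Lambda)$ in $L^1(-1,0)$. The functions $F_n(Y_n)$ are bounded in $L^\infty_sL^1(\chi)$. By \eqref{eq:cmp} and Sobolev's inequality they are also bounded in $L^1_sL^r_{\rm loc}$ for some $r>1$. As $\psi/\chi\to0$ at infinity, they are equi-integrable and tight for $\psi\,dx\,ds$. Hence
\[
\cH_n\to\cH_\infty:=\int F_\infty(Y)\psi\qquad\text{in }L^1(-1,0).
\]
The function $\cH_\infty$ is continuous on $(-1,0]$, because $Y$ is continuous and $\int F_\infty(Y(s))\chi\le C$.

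Integrating the differential inequality and averaging over the initial time, we find for small $\tau>0$ that
\[
\int F_n(Y_n(0))\psi+c\int_{-\tau}^0\cE_n\le\frac1\tau\int_{-2\tau}^{-\tau}\cH_n+C\tau .
\]
As $n\to\infty$ and then $\tau\to0$, the right-hand side tends to $\cH_\infty(0)$. On the other hand, $\liminf\int F_n(Y_n(0))\psi\ge\cH_\infty(0)$ by convexity and weak convergence. Therefore
\begin{equation}\label{eq:nodrop}
\int F_n(Y_n(0))\psi\to\cH_\infty(0),\qquad \lim_{\tau\to0}\limsup_{n\to\infty}\int_{-\tau}^0\cE_n=0 .
\end{equation}

The first limit and weak convergence show that the nonnegative functions $F_n(Y_n(0)\,|\,Y(0))$ tend to zero in $L^1_{\rm loc}$. By strict convexity, $Y_n(0)\to Y(0)$ locally in measure. By \eqref{eq:cmp} and the generalized dominated convergence theorem, $X_n(0)\to X(0)$ in $L^1(\psi)$. Now \eqref{eq:Xhol} and Lemma~\ref{L:w}(ii) give, for each fixed $\theta$,
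\begin{equation}\label{eq:rho}
\osc_{4\theta}\rho(0)\le(C\theta^\beta+o(1))\,\omega .
\end{equation}
A bounded interval of $t$ corresponds to an interval of $s$ of length $O(\Lambda)\to0$. So the second limit in \eqref{eq:nodrop}, together with \eqref{eq:en} for the tail, yields
\begin{equation}\label{eq:small}
\int_{-1/\omega}^0\!\int e^t\psi\,|\nabla V|^2\,dx\,dt=o(\omega^2/\Lambda).
\end{equation}

\medskip\noindent\emph{Step 5: The surfactant on the fast time scale.}
We return to the time $t$ and define
\[
\Theta(h,\Gamma)=\int_0^h\frac{a_{21}}{a_{22}}(z,\Gamma)\,dz,\qquad u=\Gamma+\Theta(U).
\]
We have $\Theta_{hh}=O(h)$, $\Theta_h,\Theta_{h\Gamma}=O(h^2)$ and $\Theta_\Gamma,\Theta_{\Gamma\Gamma}=O(\rho)$. In particular,
\begin{equation}\label{eq:Theta}
|\Theta(h,\Gamma)-\Theta(\ell,\bar\Gamma)|\le C|\rho-\ell^3|+C\ell^3|\Gamma-\bar\Gamma|\qquad\text{for }\ell\in[0,K].
\end{equation}
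Since $J_2=a_{22}(\nabla u-\Theta_\Gamma\nabla\Gamma)$, the chain rule gives
\[
\partial_tu-\cD\Delta u=\dv\mathbf b+f,
\]
where
\[
\mathbf b=h\Gamma\nabla u+\Theta_hJ_1+\Theta_\Gamma(J_2-a_{22}\nabla\Gamma),\qquad f=-\nabla\Theta_h\cdot J_1-\nabla\Theta_\Gamma\cdot J_2 .
\]
Using $h\le z+z^{-2}\rho$, we obtain for every $z\in(0,1)$
\begin{equation}\label{eq:b}
|\mathbf b|\le Cz|\nabla u|+Cz^{-2}\rho|\nabla V|,\qquad |f|\le C|\nabla V|^2 .
\end{equation}

Fix $1<q<\frac{d+2}{d+1}$. Let $\|\cdot\|_{q,*}$ denote the $L^q$ norm on $(-1/\omega,0)\times\RR^d$ after multiplication by $e^t\psi$. By \eqref{eq:mean} and \eqref{eq:en}, the function $(e^t\psi)^{1/2}\rho$ is bounded by $C\sqrt\Lambda$ in $L^\infty_tL^2\cap L^2_tH^1$. It is therefore bounded by $C\sqrt\Lambda$ in $L^r$ for $2\le r\le2+\frac4d$, and in particular for $r=2q/(2-q)$. H\"older's inequality, \eqref{eq:small} and $\omega\le\Lambda$ now give
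\begin{equation}\label{eq:err}
\|\rho\nabla V\|_{q,*}=o(\omega),\qquad\|f\|_{1,*}=o(\omega).
\end{equation}
Moreover, the hypothesis on $[\Gamma]_1$, \eqref{eq:L1} and \eqref{eq:Theta} with $\ell=\bar h$ imply
\begin{equation}\label{eq:P1u}
\|\psi\nabla P_1u(t)\|_{L^q(\RR^d)}\le C\omega\qquad\text{for }t\in[-1/\omega,0].
\end{equation}

With $\tau_0=2/\cD$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
u(t)=P_1P_1u(t-\tau_0)+\int_{t-\tau_0}^te^{\cD(t-t')\Delta}(\dv\mathbf b+f)(t')\,dt' .
\end{equation}
Let $\mathsf k(t,x)$ be the kernel of $e^{\cD t\Delta}$, restricted to $0<t<\tau_0$. Convolution with $\nabla^2\mathsf k$ is bounded on $L^q$ by maximal regularity. It remains bounded for $\|\cdot\|_{q,*}$, since conjugation by the weight changes the kernel by at most $|\nabla^2\mathsf k|(e^{t+2|x|}-1)\in L^1$. Also $e^{t+2|x|}\nabla\mathsf k\in L^q$, by the choice of $q$. The initial layer $t<\tau_0-1/\omega$ contributes at most $Ce^{-1/\omega}$ to $\|\nabla u\|_{q,*}$. Hence \eqref{eq:P1u} and \eqref{eq:duh} give
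\[
\|\nabla u\|_{q,*}\le C\big(\omega+\|\mathbf b\|_{q,*}+\|f\|_{1,*}\big).
\]
Taking $z$ small in \eqref{eq:b} and using \eqref{eq:err}, we get $\|\nabla u\|_{q,*}\le C\omega$. Since $z$ is arbitrary, it follows that $\|\mathbf b\|_{q,*}=o(\omega)$.

We apply $\nabla P_\theta$ to \eqref{eq:duh} at $t=0$. All kernels are now bounded Gaussians, so for fixed $\theta$
\[
|\nabla P_\theta u(0)|\le(C+o(1))\,\omega\,\psi^{-1}.
\]
Thus $[u(0)]_\theta\le(C\theta+o(1))\omega$.

Finally, let $\ell^3$ be a median of $\rho(0)$ with respect to $\chi_{4\theta}$. Then $\ell^3\le C_\theta\Lambda$ by \eqref{eq:mean}. So \eqref{eq:Theta} and \eqref{eq:L1} give
\[
\osc_{4\theta}\Theta(U(0))\le C\osc_{4\theta}\rho(0)+C_\theta\sqrt\Lambda\,\omega .
\]
As $\Gamma=u-\Theta$, the estimate \eqref{eq:goal} follows from \eqref{eq:rho} and Lemma~\ref{L:w}(ii).
\end{proof}

\subsection{\emph{A priori} estimates in $C^\alpha$}\label{ss:hol}
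We first show that the hypothesis of Proposition~\ref{P:dec} is met at some scale.

\begin{lem}\label{L:good}
For all $S\ge1$ and $\omega>0$ there is $r_0>0$ with the following property. For every admissible solution on $[-1,0]$ there is $r\in[r_0,S^{-1/2}]$ such that $[V(t)]_r\le\omega$ for all $t\in[-Sr^2,0]$.
\end{lem}

\begin{proof}
We integrate the inequality of Lemma~\ref{L:sub} against the fundamental solution of the adjoint equation with pole at $(0,0)$. By (R3) and $w\ge\Gamma$, for each $l>0$,
\[
\int_{-1}^0\!\int|t|^{-d/2}e^{-C|x|^2/|t|}\,\mathbf 1_{\{\Gamma>2l\}}|\nabla\Gamma|^2\,dx\,dt\le C_l .
\]
Summing over $l=1/j$ with suitable weights, we find a fixed nondecreasing function $\Psi$, positive on $(0,\infty)$, such that the measure
\[
|t|^{-d/2}e^{-C|x|^2/|t|}\,\Psi(\Gamma)|\nabla\Gamma|^2\,dx\,dt
\]
has mass at most one on $(-1,0)\times\RR^d$. This measure is invariant under parabolic scaling.

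Suppose that the assertion fails with $r_0=n^{-2n}$ for a solution $U_n$, for every $n\ge2$. The intervals $(-n^2r^2,-r^2/n^2)$, with $r=n^{1-2j}$ and $j=1,\dots,n$, are disjoint. One of them therefore carries mass at most $1/n$. We rescale $U_n$ by the corresponding $r$. The rescaled solutions are defined on $[-n^2,0]$, and for every $l>0$
\[
\mathbf 1_{\{\Gamma_n>l\}}\nabla\Gamma_n\to0\qquad\text{in }L^2_{\rm loc}((-\infty,0)\times\RR^d).
\]

By \eqref{eq:HE}, $\cH'\le C$ and $\int_{-R}^0\cE\le C_R$ for each of these solutions. Testing the second equation with $\min\{\Gamma_n,l\}\chi$ gives
\[
\int_{-R}^0\!\int\mathbf 1_{\{\Gamma_n\le l\}}|\nabla\Gamma_n|^2\chi\le C_R\,l .
\]
Hence $\nabla\Gamma_n\to0$ in $L^2_{\rm loc}$. The compactness argument of Step 3 above shows that, along a subsequence, $h_n$ converges almost everywhere. The limit is a bounded weak solution of $\partial_th=\dv(a_{11}(h)\nabla h)$ on $(-\infty,0)\times\RR^d$, and by (R5) it is constant.

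It follows that $\cH\to0$ in $L^1_{\rm loc}(-\infty,0)$. Since $\cH'\le C$, the convergence is uniform on $[-S,0]$. But $[V]_1^2\le C\cH$ by \eqref{eq:eta} and Lemma~\ref{L:w}(i). This contradicts the choice of $U_n$.
\end{proof}

We can now prove \eqref{eq:hol}. Let $U$ be admissible on $[-1,0]$, and let $r$ be given by Lemma~\ref{L:good} with $\omega=\omega_0$ and $S=6/\omega_0$. Put
\[
t_j=\frac{3r^2}{\omega_0}\sum_{i\ge j}(2\theta^2)^i,\qquad\text{so that } t_0\le Sr^2 .
\]
By induction, Proposition~\ref{P:dec}, rescaled and translated in time, gives
\[
[V(t)]_{r\theta^j}\le2^{-j}\omega_0\qquad\text{for }t\in[-t_j,0].
\]
Define $\alpha\in(0,1)$ by $\theta^\alpha=\frac12$. For $0<\varsigma<r_0$, choose $j$ with $2r\theta^j\le\varsigma<2r\theta^{j-1}$. Then $\nabla P_\varsigma V(0,0)$ is an average of $\nabla P_{r\theta^j}V(0,\cdot)$ against a Gaussian which is bounded by $C\chi_{r\theta^j}$. Therefore
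\[
|\nabla P_\varsigma V(0,0)|\le C\varsigma^{\alpha-1}.
\]
For $\varsigma\ge r_0$ this bound follows from the boundedness of $V$. By translation invariance it holds at every point $(0,x)$. By the heat kernel characterization of H\"older spaces, $V(0,\cdot)$ is bounded in $C^\alpha(\RR^d)$. Scaling and \eqref{eq:max} now give \eqref{eq:hol} on the whole interval of existence.

\begin{remark}\label{R:unif}
The constants obtained so far are uniform when $g$ ranges over a compact subset of $C^\infty([0,\infty))$ consisting of functions which satisfy \eqref{eq:H}. Indeed, $k$ and $w$ depend continuously on $g$. In the two compactness arguments one simply lets $g$ depend on $n$ and passes to a convergent subsequence.
\end{remark}

\subsection{Absence of rupture}\label{ss:pos}
Let $U$ be a classical solution on $[0,T)$ with $T<\infty$, and let $0<t_0<T$. We show that $h$ is bounded below on $[t_0,T)$. In this subsection and the next, integrals are over $\TT^d$, and constants may depend on $t_0$, $T$ and $U(t_0)$. By Lemma~\ref{L:ent},
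\begin{equation}\label{eq:glob}
\int_0^T\|\nabla V\|_{L^2}^2\,dt\le C .
\end{equation}

Fix $p>3d/\alpha$ and define
\[
\eta_0=h^{-p}\big(1+\alpha_1h\Gamma+\alpha_2h^2\Gamma^2\big),\qquad \alpha_1=\frac{p(p+1)}{2(p-1)\cD},\qquad \alpha_2=\frac{p(p+1)}{8\cD^2}.
\]
Then
\[
\frac d{dt}\int\eta_0=-\int\big(q_{11}|\nabla h|^2+q_{12}\nabla h\cdot\nabla\Gamma+q_{22}|\nabla\Gamma|^2\big),
\]
where
\begin{align*}
q_{11}&=a_{11}\partial_h^2\eta_0+a_{21}\partial_h\partial_\Gamma\eta_0=\tfrac13p(p+1)g\,h^{1-p}+O(h^{2-p}),\\
q_{12}&=a_{12}\partial_h^2\eta_0+(a_{11}+a_{22})\partial_h\partial_\Gamma\eta_0+a_{21}\partial_\Gamma^2\eta_0\\
&=\big[\tfrac12p(p+1)-(p-1)\cD\alpha_1\big]h^{-p}+(p-2)\big[\tfrac12(p-1)\alpha_1-2\cD\alpha_2\big]\Gamma h^{1-p}+O(h^{2-p}),\\
q_{22}&=a_{12}\partial_h\partial_\Gamma\eta_0+a_{22}\partial_\Gamma^2\eta_0=\big[2\cD\alpha_2-\tfrac12(p-1)\alpha_1\big]h^{2-p}+O(h^{3-p}).
\end{align*}
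All three square brackets vanish. With $\mathsf X=h^{(1-p)/2}|\nabla h|$ and $\mathsf Y=h^{(3-p)/2}|\nabla\Gamma|$ we obtain
\begin{equation}\label{eq:e0}
\frac d{dt}\int\eta_0\le\int\big(-c_1\mathsf X^2+C_1h\mathsf X^2+C_1\mathsf Y^2\big).
\end{equation}

To absorb $\mathsf Y^2$, let $0<\iota<1$, $\tilde\Gamma=P_\varsigma\Gamma$ and $y=\Gamma-\tilde\Gamma$. By \eqref{eq:hol} we can choose $\varsigma$ so that $|y|\le\iota$ on $[t_0,T)$. We have $|\nabla\tilde\Gamma|\le C_\varsigma$ and $|\partial_t\tilde\Gamma|\le C_\varsigma\|\nabla V\|_{L^2}$. For $\eta_1=h^{3-p}y^2$,
\[
\frac d{dt}\int\eta_1=\int\Big((p-3)\nabla(h^{2-p}y^2)\cdot J_1-2\nabla(h^{3-p}y)\cdot J_2-2h^{3-p}y\,\partial_t\tilde\Gamma\Big).
\]
Put $\mathsf Z=h^{(3-p)/2}|\nabla\tilde\Gamma|$. By \eqref{eq:J},
\begin{align*}
|\nabla(h^{2-p}y^2)\cdot J_1|&\le C\iota(\mathsf X+\mathsf Y+\mathsf Z)(\mathsf X+\mathsf Y),\\
|y\,\nabla h^{3-p}\cdot J_2|&\le C\iota\,\mathsf X(\mathsf X+\mathsf Y),\\
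-2h^{3-p}\nabla y\cdot J_2&\le-2\cD\mathsf Y^2+C\mathsf Y\mathsf Z+Ch^3\mathsf X(\mathsf Y+\mathsf Z).
\end{align*}
For small $\iota$ it follows that, with $C_2$ independent of $\iota$,
\begin{equation}\label{eq:e1}
\frac d{dt}\int\eta_1\le\int\big(-\cD\mathsf Y^2+C_2(\iota+h)\mathsf X^2\big)+C_\varsigma(1+\|\nabla V\|_{L^2})\int h^{3-p}.
\end{equation}

Let $\mathcal L=\int(\eta_0+C_1\cD^{-1}\eta_1)$, so that $\mathcal L\ge\int h^{-p}$. We combine \eqref{eq:e0} and \eqref{eq:e1}, use $h\mathsf X^2\le\iota\mathsf X^2+C_\iota|\nabla\rho|^2$, and fix $\iota$ small. This gives
\[
\mathcal L'\le C\|\nabla V\|_{L^2}^2+C(1+\|\nabla V\|_{L^2})\,\mathcal L .
\]
By \eqref{eq:glob} and Gronwall's inequality, $\int h^{-p}$ is bounded on $[t_0,T)$.

Let $\rho_{\min}=\min\rho(t)$. By \eqref{eq:hol}, $\rho(t)\le2\rho_{\min}$ on a ball of radius $c\rho_{\min}^{1/\alpha}$. Hence
\[
\int h^{-p}\ge c\,\rho_{\min}^{\,d/\alpha-p/3}.
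\]
The exponent is negative, so $h\ge c>0$ on $[t_0,T)$.

\subsection{Existence and uniqueness of the global solution}\label{ss:ex}
Suppose that the maximal time $T$ is finite. By \eqref{eq:max} and Subsection~\ref{ss:pos}, $U$ stays in a compact subset of $\mathcal O$. It is uniformly H\"older continuous in $x$ on $[t_0,T)$. Since $\|\partial_tP_\varsigma U\|_{L^\infty}\le C_\varsigma\|\nabla V\|_{L^2}$, it is also uniformly continuous in $t$, by \eqref{eq:glob}.

We have $|\partial_tU-M(U)\Delta U|\le C|\nabla U|^2$. Apply the Gagliardo--Nirenberg inequality $\|\nabla f\|_{L^{2p_0}}^2\le C\|f\|_{L^\infty}\|\nabla^2f\|_{L^{p_0}}$ to $f=U-P_\varsigma U$. It gives
\[
\|\nabla U\|_{L^{2p_0}}^2\le C\varsigma^\alpha\|\nabla^2U\|_{L^{p_0}}+C_\varsigma .
\]
Now let $\vartheta(t)$ be a smooth cutoff vanishing at $t_0$, and apply (R2) to $\vartheta U$. For small $\varsigma$ the quadratic term is absorbed. Thus $\partial_tU$ and $\nabla^2U$ belong to $L^{p_0}$ up to time $T$. Since $p_0\geq2$, $U$ is bounded in $W^{1,p_0}$, which contradicts (R1). Hence $T=\infty$. Uniqueness is part of (R1).

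\subsection{Exponential trend to equilibrium}\label{ss:exp}
Let $U_\sharp=(h_\sharp,\Gamma_\sharp)$ and $V_\sharp=(h_\sharp^3,\Gamma_\sharp)$. By \eqref{eq:eta}, Lemma~\ref{L:w}(iii) and Poincar\'e's inequality,
\[
h_\sharp^3\int_{\TT^d}\eta(U|U_\sharp)\le C\int_{\TT^d}|V-V_\sharp|^2\le C\int_{\TT^d}|\nabla V|^2 .
\]
Lemma~\ref{L:ent} therefore shows that $\int\eta(U|U_\sharp)$ decays exponentially, and so does $\|V-V_\sharp\|_{L^2}$. Interpolation with \eqref{eq:hol}, together with $|h-h_\sharp|\le h_\sharp^{-2}|\rho-h_\sharp^3|$, yields \eqref{eq:exp}.

In particular, $h\ge h_\sharp/2$ for $t\ge T_0$, where $T_0$ depends only on the constants in \eqref{eq:exp} and on $h_\sharp$. Since $h$ is continuous and positive on $[0,T_0]\times\TT^d$, we conclude that $\inf h>0$. This completes the proof of Theorem~\ref{T1}. \qed

\section{Proof of Theorem \ref{T2}: Bounded data}\label{S:2}

Let $U_n$ be the solution of Theorem~\ref{T1} with data $P_{1/n}U_0$. These data are smooth, have positive height, have the same means as $U_0$, and obey the same $L^\infty$ bounds. By Jensen's inequality, the right-hand side of \eqref{eq:sup} does not increase. So \eqref{eq:sup}--\eqref{eq:exp} hold uniformly in $n$, and $\nabla V_n$ is bounded in $L^2((0,\infty)\times\TT^d)$.

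As in Subsection~\ref{ss:ex}, the $U_n$ are equicontinuous for $t\ge t_0>0$. Along a subsequence, $U_n\to U$ locally uniformly for $t>0$, and $\nabla V_n\rightharpoonup\nabla V$ in $L^2$. The fluxes \eqref{eq:J} then converge weakly. Hence $U$ is a global weak solution, and it satisfies \eqref{eq:sup}--\eqref{eq:exp}.

For $t\ge T_0$ we have $h_n\ge h_\sharp/2$. The estimate of Subsection~\ref{ss:ex} is therefore uniform in $n$ on compact subintervals of $(T_0,\infty)$, for every finite $p_0$. Thus $\nabla U$ is H\"older continuous there, and $U$ is smooth for $t>T_0$ by Schauder theory \cite{Sol}. \qed

\section{Proof of Theorem \ref{T3}: Van der Waals forces}\label{S:3}

Suppose that (b) fails, and choose $h_1$ with $h_c<h_1<\inf h$. The function $\cG-3\cA h^{-4}$ is positive and increasing for $h>h_c$. So there is a function $g$ satisfying \eqref{eq:H} which agrees with it for $h\ge h_1$. By uniqueness, $U$ coincides on $[0,T)$ with the global solution of \eqref{eq:S} for this $g$, constructed in Section~\ref{S:1}. If $T$ were finite, that solution would remain above $h_1$ slightly beyond $T$ and would extend $U$. Hence $T=\infty$, and \eqref{eq:exp} gives (a).

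For the last assertion, let $2h_1>0$ be the infimum of the height of the solution with $\cA=0$. Then $2h_1\le h_\sharp$. Choose a smooth nonincreasing function $\varphi$ on $[0,\infty)$ with $\varphi(h)=h^{-4}$ for $h\ge h_1$. For small $\cA\ge0$, the functions $g_\cA=\cG-3\cA\varphi$ form a compact family satisfying \eqref{eq:H}. Let $U_\cA$ be the corresponding global solutions of \eqref{eq:S}.

By \eqref{eq:wb}, Remark~\ref{R:unif} and Subsection~\ref{ss:exp}, the estimate \eqref{eq:exp} holds uniformly in $\cA$. So there is $T_0$, independent of $\cA$, such that $h_\cA\ge h_\sharp/2\ge h_1$ for $t\ge T_0$. On $[0,T_0]$ we have $h_\cA\ge h_1$ for small $\cA$, by continuous dependence (R1). Thus $U_\cA$ solves \eqref{eq:JG} for all times, and (a) holds. \qed

\end{document}
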